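\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mS}{\mathbb{S}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\diag}{{\rm diag}}

\title{The group of automorphisms of the algebra $\mS_2$ of one-sided
inverses and the group ${\rm K}_1(\mS_1)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mS_n$ be the algebra of one-sided inverses of a polynomial algebra in
$n$ variables over an arbitrary field $K$, and let $G_n$ be its automorphism
group. A short, self-contained proof is given of Bavula's theorem
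$$G_2\simeq S_2\ltimes \mT^2\ltimes \Z\ltimes \bigl((K^*\ltimes
E_\infty(\mS_1))\boxtimes_{\GL_\infty(K)}(K^*\ltimes E_\infty(\mS_1))\bigr).$$
The original proof quotes the decomposition
$G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$ from a long earlier paper and then
finds the units of $\mS_2$ by means of Fredholm operators. Here the
decomposition is proved, for all $n$, in about a page, using the maps
$a\mapsto a-x_iay_i$. The units are found from one dimension count, one
commutator of $2\times2$ matrices and reduction modulo one ideal. The
isomorphism ${\rm K}_1(\mS_1)\simeq K^*$ and generators for $G_2$ are obtained
as well.
\end{abstract}

\section{Introduction}

In this paper $K$ is a field of any characteristic, rings have $1$, and $\N$
contains $0$. The group of units of a ring or monoid $R$ is written $R^*$. We
put $P_n:=K[x_1,\ldots,x_n]$ and $L_n:=K[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and use
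multi-index notation for monomials.

\medskip

{\it Definition}, \cite{shrekalg}. Let $\mS_1:=K\langle x,y\,|\,yx=1\rangle$. The
{\em algebra of one-sided inverses} of $P_n$ is
$\mS_n:=\mS_1(1)\otimes\cdots\otimes\mS_1(n)$, where $\mS_1(i)$ is a copy of
$\mS_1$ with generators $x_i,y_i$. We set $\mS_0:=K$.

\medskip

The group $G_n:=\Aut_{K-{\rm alg}}(\mS_n)$ has three evident subgroups. The
symmetric group $S_n$ permutes the tensor factors. The torus $\mT^n$ consists of
the maps $t_\lambda:x_i\mapsto\lambda_ix_i$, $y_i\mapsto\lambda_i^{-1}y_i$,
where $\lambda\in K^{*n}$. The group $\Inn(\mS_n)$ consists of the maps
$\omega_u:a\mapsto uau^{-1}$, where $u\in\mS_n^*$.

For a ring $R$, let $M_\infty(R)$ be the set of $\N\times\N$ matrices with
finitely many nonzero entries, and $\GL_\infty(R):=(1+M_\infty(R))^*$. The
elementary matrices $1+rE_{ij}$, $i\neq j$, generate a subgroup $E_\infty(R)$.
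Put $\mu(r):=\diag(r,1,1,\ldots)$ and $U(R):=\mu(R^*)$. As in \cite{K1aut}, the
notation $G=A\boxtimes_CB$ says that $A$ and $B$ are normal subgroups of $G$
with $AB=G$ and $A\cap B=C$, and iterated semi-direct products are bracketed
from the right.

Let $e_i:=1-x_iy_i$. Jacobson's matrix units $E_{kl}(i):=x_i^ke_iy_i^l$
\cite{Jacobson} allow us to regard $\GL_\infty(\mS_1(2))$ as a subgroup of
$\mS_2^*$, via $1+(a_{kl})\mapsto 1+\sum a_{kl}E_{kl}(1)$. Likewise
$\GL_\infty(\mS_1(1))\subseteq\mS_2^*$, via the $E_{kl}(2)$. The two copies of
$U(K)$ are $U_i(K):=\{1+(\lambda-1)e_i\,|\,\lambda\in K^*\}$. Finally, $\Theta$
is the group generated by Bavula's unit
$$\theta:=\bigl(1+(y_1-1)e_2\bigr)\bigl(1+e_1(x_2-1)\bigr).$$
These groups of units are identified with their images under $u\mapsto\omega_u$
(see Corollary \ref{units}). Our purpose is to give a simple proof of the main
theorem of \cite{K1aut}.

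\begin{itemize}
\item (Theorem \ref{main})
\begin{enumerate}
\item $G_2=S_2\ltimes\mT^2\ltimes\Theta\ltimes\bigl((U_1(K)\ltimes
E_\infty(\mS_1(2)))\boxtimes_{(1+F_2)^*}(U_2(K)\ltimes
E_\infty(\mS_1(1)))\bigr)$, where $F_2$ is the ideal generated by $e_1e_2$.
\item $G_2\simeq S_2\ltimes\mT^2\ltimes\Z\ltimes\bigl((K^*\ltimes
E_\infty(\mS_1))\boxtimes_{\GL_\infty(K)}(K^*\ltimes E_\infty(\mS_1))\bigr)$.
\end{enumerate}
\end{itemize}
It rests on two other theorems of Bavula, from \cite{shrekaut} and \cite{K1aut}
respectively. Both are proved here too.
\begin{itemize}
\item (Theorem \ref{Gn}) $G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$ for all
$n\geq1$.
\item (Theorem \ref{K1}) $\GL_\infty(\mS_1)=U(K)\ltimes E_\infty(\mS_1)$, and so
${\rm K}_1(\mS_1)\simeq K^*$.
\end{itemize}
No result about $\mS_n$ is assumed. We quote only two textbook facts.
\begin{itemize}
\item[(W)] (Whitehead's lemma, \cite[Lemma 3.1]{Milnor}) For every ring $R$, the
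group $E_\infty(R)$ is the commutator subgroup of $\GL_\infty(R)$.
\item[(E)] (Row reduction) If $R$ is a Euclidean domain, such as $K$ or $L_1$,
then $E_\infty(R)$ is the kernel of $\det:\GL_\infty(R)\to R^*$. Hence
$\GL_\infty(R)=U(R)\ltimes E_\infty(R)$.
\end{itemize}

The group $G_1$ was found by Gerritzen \cite{Gerritzen}. Alahmedi, Alsulami, Jain
and Zelmanov \cite{AAJZ} gave a short proof for $G_1$, in which the linear map
implementing an automorphism is shown to have an almost Toeplitz matrix. The
proof for $G_n$ in \cite{shrekaut} treats $n=1$ and $n>1$ separately. It uses a
rigidity theorem, the classification of the height one primes, and membership
criteria that occupy a section of their own. Starting from that result,
\cite{K1aut} constructs two index homomorphisms on the units of $\mS_2$. It
factors their common kernel by correcting Fredholm operators to bijections and
proving that the inverses lie in $\mS_2$. The index method is carried over to
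$n>2$ in \cite{Snaut, K1Sn}. A homotopy-theoretic approach to the
${\rm K}$-theory of $\mS_1$ is given in \cite[Section 4]{LT}.

\medskip

{\bf The structure of the proof of Theorem \ref{main}}. There are three
simplifications.

(i) As in \cite{shrekaut} and \cite{AAJZ}, an automorphism is written as
conjugation by a linear bijection $u$ of $P_n$, and the difficulty is to show
that, after normalization, $u\in\mS_n$. We observe that $\mS_n$ is the preimage
of the finitary matrices under the composition $\Delta$ of the maps
$a\mapsto a-x_iay_i$ (Lemma \ref{member}). This criterion takes a few lines to
prove and one formula, (\ref{key}), to apply. For one shift, $\Delta$ is the
displacement operator from the theory of Toeplitz matrices \cite{KKM}.

(ii) As in \cite{K1aut}, the group $\GL_\infty(\mS_1)$ is compared with
$\GL_\infty(L_1)$. All that remains of index theory is a dimension count (Lemma
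\ref{count}). The same count finds the images of $\mS_n^*$ in $L_n^*$ and of
$G_n$ in $\Aut_{K-{\rm alg}}(L_n)$. The seven-matrix identity of \cite{K1aut}
gives way to one commutator with Halmos's dilation of the shift \cite{Halmos}.

(iii) The units of $\mS_2$ are reduced modulo the ideal generated by $e_2$ alone.
The factor $\Theta$ and the product $\boxtimes$ are then both read off from (E),
see Theorem \ref{S2units}. Neither the index homomorphisms nor the correction of
Fredholm operators is needed.

\section{The algebra $\mS_n$ and the group $G_n$}

This section contains the two lemmas on which everything depends (Lemmas
\ref{member} and \ref{count}) and the description of $G_n$ (Theorem \ref{Gn}).

\medskip

{\bf The displacement map $\Delta$}. The algebra $\mS_n$ acts on $P_n$. The
element $x_i$ acts by multiplication, and $y_i$ divides a monomial by $x_i$ when
this is possible and kills it otherwise. The element $e:=e_1\cdots e_n$ fixes $1$
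and kills the other monomials. Hence $E_{\alpha\beta}:=x^\alpha ey^\beta$ acts as
the matrix unit $x^\gamma\mapsto\delta_{\beta\gamma}x^\alpha$. Note that
$y_ie=ex_i=0$.

Define commuting linear maps $\Delta_i$ on $\End_K(P_n)$ by
$\Delta_i(a):=a-x_iay_i$, and let $\Delta:=\Delta_1\cdots\Delta_n$. With
$x_I:=\prod_{i\in I}x_i$ and $y_I:=\prod_{i\in I}y_i$, we have
\begin{equation}\label{Delta}
\Delta(a)=\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{|I|}x_Iay_I,\qquad
\Delta(x^\alpha y^\beta)=x^\alpha ey^\beta=E_{\alpha\beta}.
\end{equation}
The elements $x^\alpha y^\beta$ span $\mS_n$, and by (\ref{Delta}) they act as
linearly independent operators. So we may view $\mS_n$ as a subalgebra of
$\End_K(P_n)$.

Let $F_n$ be the span of the $E_{\alpha\beta}$. It consists of all the linear
maps that kill all but finitely many monomials. Therefore {\em $F_n$ is a left
ideal of $\End_K(P_n)$}.

\begin{lemma}\label{member}
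A map $a\in\End_K(P_n)$ belongs to $\mS_n$ if and only if $\Delta(a)\in F_n$.
\end{lemma}

{\it Proof}. By (\ref{Delta}), $\Delta(\mS_n)=F_n$, so it is enough to show that
each $\Delta_i$ is injective. If $a=x_iay_i$ then $a=x_i^kay_i^k$ for all $k$.
Every polynomial is killed by a power of $y_i$, hence $a=0$. $\Box$

\medskip

{\bf The ideals $\gp_i$ and $\ga_n$}. Since $\mS_n$ contains all the matrix
units, the module $P_n$ is simple and the centre of $\mS_n$ is $K$. If
$a\in\mS_n$ has matrix $(a_{\beta\gamma})$ then
$E_{\alpha\beta}aE_{\gamma\delta}=a_{\beta\gamma}E_{\alpha\delta}$. So every
nonzero ideal of $\mS_n$ contains $F_n$. As $F_n^2\neq0$, the algebra $\mS_n$ is
prime.

Since $ye=ex=0$, the space $F:=F_1$ is the ideal of $\mS_1$ generated by
$e=1-xy$, and $\mS_1/F=L_1$. Thus the ideal of $\mS_n$ generated by $e_i$ is
$\gp_i:=\mS_{i-1}\otimes F\otimes\mS_{n-i}$. Put $\ga_n:=\gp_1+\cdots+\gp_n$.
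Then
\begin{equation}\label{ideals}
\gp_1\cdots\gp_n\subseteq\gp_1\cap\cdots\cap\gp_n=F^{\otimes n}=F_n,\qquad
\mS_n/\gp_i\simeq\mS_{n-1}[x_i^{\pm1}],\qquad \mS_n/\ga_n=L_n.
\end{equation}
The centre of $\mS_n/\gp_i$ is therefore $K[x_i^{\pm1}]$. A Laurent polynomial
ring over a prime ring is prime (consider leading coefficients), so $\gp_i$ is a
prime ideal. Since $e_i=y_ix_i-x_iy_i$ and $L_n$ is commutative, $\ga_n$ is the
ideal generated by all the elements $ab-ba$. In particular, it is
$G_n$-invariant.

\medskip

{\bf Left invertible elements}.

\begin{lemma}\label{count}
Let $a\in M_d(\mS_1)$ be a left invertible matrix whose image in $M_d(L_1)$ is
$\diag(\lambda x^m,1,\ldots,1)$, where $\lambda\in K^*$ and $m\in\Z$. Then
$m\geq0$.
\end{lemma}

{\it Proof}. Suppose that $m<0$. Then $a=\diag(\lambda y^{-m},1,\ldots,1)+f$ with
$f\in M_d(F)$. Let $V_N\subseteq P_1$ be the space of polynomials of degree at
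most $N$. Choose $N$ so that the images of all the entries of $f$ lie in
$V_{N-1}$. Then $a$ maps $V_N^d$ into the space $V_{N-1}\oplus V_N^{d-1}$ of
smaller dimension. This is impossible, since a left invertible matrix acts
injectively on $P_1^d$. $\Box$

\begin{corollary}\label{units}
\begin{enumerate}
\item The image in $L_n$ of a left invertible element of $\mS_n$ has the form
$\lambda x^\alpha$ with $\lambda\in K^*$ and $\alpha\in\N^n$.
\item $\mS_n^*=K^*\times(1+\ga_n)^*$, and $u\mapsto\omega_u$ is an isomorphism
from $(1+\ga_n)^*$ onto $\Inn(\mS_n)$.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. The image is a unit of $L_n$, so it equals $\lambda x^\alpha$ with
$\alpha\in\Z^n$. Apply to our element the homomorphism $\mS_n\to\mS_1$ that sends
$x_i,y_i$ to $x,y$ and the other generators to $1$. The result is left
invertible and has image $\lambda x^{\alpha_i}$ in $L_1$. By Lemma \ref{count}
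with $d=1$, $\alpha_i\geq0$.

2. Statement 1, applied to a unit and to its inverse, gives $\alpha=0$. This
proves the equality. The isomorphism follows because the centre of $\mS_n$ is
$K$. $\Box$

\medskip

{\bf The group $G_n$}.

\begin{theorem}\label{Gn}
$G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$.
\end{theorem}

{\it Proof}. Each $\sigma\in G_n$ induces an automorphism $\overline{\sigma}$ of
$L_n=\mS_n/\ga_n$. The element $\sigma(x_i)$ is left invertible, so
$\overline{\sigma}(x_i)$ is a scalar multiple of a monomial of $P_n$, by Corollary
\ref{units}.(1). The same holds for $\sigma^{-1}$, hence $\overline{\sigma}$
restricts to an automorphism of $P_n$. It preserves irreducibility, and so
$\overline{\sigma}(x_i)=\lambda_ix_{s(i)}$ for some permutation $s$. Thus exactly
one element of $S_n\ltimes\mT^n$ induces $\overline{\sigma}$. Inner automorphisms
induce the identity. It remains to prove that if $\overline{\sigma}={\rm id}$ then
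$\sigma$ is inner.

\smallskip

{\it Step 1: $\sigma(x_i)\equiv x_i \bmod \gp_i$ for each $i$.} The nonzero prime
ideal $\sigma^{-1}(\gp_i)$ contains $F_n$, so by (\ref{ideals}) it contains some
$\gp_j$. As $x_j$ is central modulo $\gp_j$, the element $\sigma(x_j)$ is central
modulo $\gp_i$. Its class in $\mS_n/\gp_i$ is therefore some
$q\in K[x_i^{\pm1}]$. Passing to $L_n$ gives $q=\overline{\sigma}(x_j)=x_j$.
Hence $j=i$ and $q=x_i$.

\smallskip

{\it Step 2: there is a linear bijection $u$ of $P_n$ with $ua=\sigma(a)u$ for all
$a\in\mS_n$.} Choose a nonzero vector $v\in\sigma(e)P_n$. Then $\sigma(y_i)v=0$
for all $i$, since $y_ie=0$. It follows that the linear map
$u:x^\alpha\mapsto\sigma(x^\alpha)v$ satisfies $ua=\sigma(a)u$ for $a=x_i$ and
$a=y_i$, hence for all $a$. The kernel and the image of $u$ are then submodules
of the simple module $P_n$. As $u\neq0$, it is bijective.

\smallskip

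{\it Step 3: $u\in\mS_n^*$.} Since $x_Iu^{-1}=u^{-1}\sigma(x_I)$, we have
\begin{equation}\label{key}
\Delta(u^{-1})=u^{-1}c,\qquad\text{where }\;
c:=\sum_I(-1)^{|I|}\sigma(x_I)y_I\in\mS_n.
\end{equation}
Fix $i$. For $i\notin I$, the terms of $c$ indexed by $I$ and $I\cup\{i\}$ add up
to $\pm\sigma(x_I)(1-\sigma(x_i)y_i)y_I$, which lies in $\gp_i$ by Step 1. So
$c\in\bigcap_i\gp_i=F_n$. As $F_n$ is a left ideal of $\End_K(P_n)$, we get
$\Delta(u^{-1})\in F_n$. By Lemma \ref{member}, $u^{-1}\in\mS_n$. The same
argument for the pair $(\sigma^{-1},u^{-1})$ gives $u\in\mS_n$. Therefore
$\sigma=\omega_u$ is inner. $\Box$

\section{The groups ${\rm K}_1(\mS_1)$, $\mS_2^*$ and $G_2$}

By Theorem \ref{Gn} and Corollary \ref{units}.(2), it remains to find the group
$(1+\ga_2)^*$. We do this in Theorem \ref{S2units}, after computing
${\rm K}_1(\mS_1):=\GL_\infty(\mS_1)/E_\infty(\mS_1)$.

\medskip

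{\bf The group $\GL_\infty(\mS_1)$}. Let
$\psi:\GL_\infty(\mS_1)\to\GL_\infty(L_1)$ be reduction modulo $F$. Elementary
matrices lift, so $\psi(E_\infty(\mS_1))=E_\infty(L_1)$.

\begin{theorem}\label{K1}
$\GL_\infty(\mS_1)=U(K)\ltimes E_\infty(\mS_1)$. In particular,
${\rm K}_1(\mS_1)\simeq K^*$, and the image of $\psi$ is
$H:=\{g\in\GL_\infty(L_1)\,|\,\det g\in K^*\}$.
\end{theorem}

{\it Proof}. Let $g\in\GL_\infty(\mS_1)$. By (E), there is $h\in E_\infty(\mS_1)$
such that $\psi(gh)=\mu(\lambda x^m)$ for some $\lambda\in K^*$ and $m\in\Z$.
Lemma \ref{count}, applied to $gh$ and to its inverse, gives $m=0$. So
$g\in U(K)\cdot\ker\psi\cdot E_\infty(\mS_1)$.

We claim that $\ker\psi=(1+M_\infty(F))^*$ is contained in $E_\infty(\mS_1)$. The
algebra $M_\infty(F)$ has a basis of matrix units whose rows and columns are
indexed by $\N^2$. An enumeration of $\N^2$ that starts at $(0,0)$ gives an
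isomorphism $\GL_\infty(K)\simeq\ker\psi$ taking $\mu(\lambda)$ to
$\mu(1+(\lambda-1)e)$. By (E) and (W) for the field $K$, the group $\ker\psi$ is
generated by these elements and by commutators. But these elements are themselves
commutators in $\GL_\infty(\mS_1)$. Indeed, the relations $yx=1$, $xy=1-e$ and
$ye=ex=0$ show that the matrix
$w:=\bigl(\begin{smallmatrix}x&e\\0&y\end{smallmatrix}\bigr)$ has inverse
$\bigl(\begin{smallmatrix}y&0\\e&x\end{smallmatrix}\bigr)$, and that
$$w\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}w^{-1}
\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}^{-1}
=\begin{pmatrix}1+(\lambda-1)e&0\\0&1\end{pmatrix}.$$
The claim now follows from (W) for the ring $\mS_1$.

Thus $\GL_\infty(\mS_1)=U(K)E_\infty(\mS_1)$. The product is semi-direct, because
$\det\circ\psi$ is injective on $U(K)$ and trivial on the normal subgroup
$E_\infty(\mS_1)$. The image of $\psi$ is $U(K)E_\infty(L_1)=H$, by (E). $\Box$

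\medskip

{\bf The unit $\theta$ and the group $(1+\ga_2)^*$}. For $\{i,j\}=\{1,2\}$, put
$X_i:=1+(x_i-1)e_j$ and $Y_i:=1+(y_i-1)e_j$. Then
$$Y_1X_1=Y_2X_2=1,\qquad X_1Y_1=X_2Y_2=1-e_1e_2.$$
Hence $(Y_iX_j)(Y_jX_i)=Y_iX_iY_iX_i=1$. So $\theta=Y_1X_2$ belongs to
$(1+\ga_2)^*$, with inverse $Y_2X_1$.

Since $\gp_i=\bigoplus_{k,l}E_{kl}(i)\mS_1(j)=M_\infty(\mS_1(j))$, Theorem
\ref{K1} gives
\begin{equation}\label{pi}
(1+\gp_i)^*=\GL_\infty(\mS_1(j))=U_i(K)\ltimes E_\infty(\mS_1(j)).
\end{equation}

\begin{theorem}\label{S2units}
$\Theta\simeq\Z$ and
$(1+\ga_2)^*=\Theta\ltimes\bigl((1+\gp_1)^*\boxtimes_{(1+F_2)^*}(1+\gp_2)^*\bigr)$.
\end{theorem}

{\it Proof}. Identify $K[x_2^{\pm1}]$ with $L_1$. Then
$\ga_2/\gp_2=F\otimes L_1=M_\infty(L_1)$, so reduction modulo $\gp_2$ is a
homomorphism
$$\rho:(1+\ga_2)^*\to\GL_\infty(L_1)=\langle\mu(x_2)\rangle\ltimes H$$
with kernel $(1+\gp_2)^*$. As $Y_1\in1+\gp_2$, we have $\rho(\theta)=\mu(x_2)$.
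So $\rho$ maps $\Theta$ isomorphically onto $\langle\mu(x_2)\rangle\simeq\Z$, and
therefore $(1+\ga_2)^*=\Theta\ltimes\rho^{-1}(H)$.

The restriction of $\rho$ to $(1+\gp_1)^*=\GL_\infty(\mS_1(2))$ is $\psi$, whose
image is $H$ by Theorem \ref{K1}. Hence $\rho^{-1}(H)=(1+\gp_1)^*(1+\gp_2)^*$.
Both factors are normal since the $\gp_i$ are ideals, and their intersection is
$(1+F_2)^*$ by (\ref{ideals}). $\Box$

\medskip

Together with (\ref{pi}), this also describes $\mS_2^*=K^*\times(1+\ga_2)^*$.

\begin{theorem}\label{main}
\begin{enumerate}
\item $G_2=S_2\ltimes\mT^2\ltimes\Theta\ltimes\bigl((U_1(K)\ltimes
E_\infty(\mS_1(2)))\boxtimes_{(1+F_2)^*}(U_2(K)\ltimes
E_\infty(\mS_1(1)))\bigr)$.
\item $G_2\simeq S_2\ltimes\mT^2\ltimes\Z\ltimes\bigl((K^*\ltimes
E_\infty(\mS_1))\boxtimes_{\GL_\infty(K)}(K^*\ltimes E_\infty(\mS_1))\bigr)$.
\end{enumerate}
\end{theorem}

{\it Proof}. By Theorem \ref{Gn} and Corollary \ref{units}.(2),
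$G_2=S_2\ltimes\mT^2\ltimes(1+\ga_2)^*$. Substituting Theorem \ref{S2units} and
(\ref{pi}) gives statement 1. Statement 2 follows from the isomorphisms
$\Theta\simeq\Z$, $U_i(K)\simeq K^*$ and $(1+F_2)^*\simeq\GL_\infty(K)$, the last
of which comes from an enumeration of $\N^2$. $\Box$

\medskip

{\bf A generating set for $G_2$}. The following set is contained in the one listed
in \cite{K1aut}, so that list is recovered too.

\begin{corollary}
The group $G_2$ is generated by the transposition $s\in S_2$, the automorphisms
$t_{(\lambda,1)}$, and the inner automorphisms $\omega_u$ for
$$u=\theta,\qquad u=1+(\lambda-1)e_1,\qquad u=1+bE_{kl}(1),$$
where $\lambda\in K^*$, $b\in K\cup\{x_2,y_2\}$ and $k\neq l$.
\end{corollary}

{\it Proof}. Let $G$ be the subgroup that these elements generate. Consider the
set of $b\in\mS_1(2)$ such that $1+bE_{kl}(1)\in G$ for all $k\neq l$. It is
closed under addition. It is closed under multiplication because, for distinct
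$k,l,m$, the group commutator of $1+aE_{km}(1)$ and $1+bE_{ml}(1)$ is
$1+abE_{kl}(1)$. So this set is all of $\mS_1(2)$, and $G$ contains
$U_1(K)\ltimes E_\infty(\mS_1(2))$. Conjugating by $s$ shows that $G$ contains
$U_2(K)\ltimes E_\infty(\mS_1(1))$ and $\mT^2$. By Theorem \ref{main}, $G=G_2$.
$\Box$

\end{document}
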